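\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{Newton inequalities and Bernoulli approximation for P\'olya frequency sequences of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
P\'olya frequency sequences of order $r$ interpolate between log-concave sequences and coefficients of real-rooted polynomials. We prove that every finite probability sequence of order $r$ is within $C/\sqrt r$ in total variation of a translated sum of independent Bernoulli variables. The bound depends on neither the length nor the variance, and its order is optimal. We also obtain sharp Newton inequalities for each $r$, a sharp inequality between four consecutive terms, concentration in terms of the true variance, and a local limit theorem. The main tool is a planar crossing argument for Toeplitz minors.
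\end{abstract}

\section{Introduction}

Log-concavity and real-rootedness both give probabilistic information about a sequence, but of different precision. Marsiglietti and Melbourne \cite{MM} showed how each degree of relative log-concavity yields bounds on tails, moments and entropy. Real-rootedness gives more. As surveyed by Pitman \cite{Pit}, it represents the sequence as the law of a sum of independent Bernoulli variables, so that the mean and variance essentially determine its shape. This article determines how much of that precision survives in the classical hierarchy joining the two notions.

\begin{definition}
A sequence $x=(x_m)_{m\in\Z}$ is a P\'olya frequency sequence of order $r$, written $PF_r$, when all minors of size at most $r$ of the matrix $(x_{j-i})_{i,j\in\Z}$ are non-negative. A random variable is $PF_r$ when its probability mass function is.
\end{definition}

\begin{definition}
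We write $x\prec_{lc}z$ when the support of $x$ is an interval contained in that of $z$, and $x_m/z_m$ is log-concave on it. We write $X\prec_{cx}Z$ when $\E[\varphi(X)]\le\E[\varphi(Z)]$ for all convex $\varphi$.
\end{definition}

Throughout, $x$ is a finite sequence: it vanishes outside $\{0,\dots,n\}$, with $n\ge1$ and $x_0x_n>0$. We always put $h=r-1$. A \emph{Bernoulli sum} is an integer plus a finite sum of independent Bernoulli variables. The letters $c,C$ denote positive absolute constants, and the constants in $O(\cdot)$ are absolute. The following examples will guide us; see \cite{Bre,Kar} for background.

\begin{enumerate}
\item The $PF_2$ sequences are the log-concave sequences without internal zeros.

\item A finite non-negative sequence is $PF_r$ for every $r$ exactly when $\sum x_mz^m$ is real-rooted \cite{ASW}. After normalization, these are the laws of Bernoulli sums.

\item Put $[s]=\sin\frac{\pi s}{n+r-1}$. The sequence
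\begin{equation}\label{eq:sch}
S_m=\prod_{j=1}^m\frac{[n-j+1]}{[j]},\qquad 0\le m\le n,
\end{equation}
is $PF_r$. It is the extremal example in Schoenberg's work on zeros \cite{Sch}. It is constant when $r=2$ and tends to $\binom nm$ as $r\to\infty$.

\item As $n\to\infty$, $S_m$ tends to $\binom{m+h-1}{m}$. Exponential tilts of \eqref{eq:sch} therefore approximate the negative binomial laws of shape $h$ and, after scaling, the Gamma law of shape $h$.
\end{enumerate}

Our main result, Theorem \ref{thm:main}, is a stability theorem for the second example. For every finitely supported $PF_r$ variable $X$ there is a Bernoulli sum $B$ with
\[
\dtv(X,B)\le \frac{C}{\sqrt r},
\]
and the order $1/\sqrt r$ cannot be improved. We also show that if $X$ has variance $\sigma^2$, then its Kolmogorov distance to a Gaussian is at most $C(1/\sigma+1/\sqrt r)$. Thus Harper's central limit theorem \cite{Har} needs only that the order tend to infinity, however slowly compared with $n$. Finite support is needed here, since the geometric law is $PF_r$ for all $r$. No bound on the size of the support is needed.

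The closest earlier results that we know of go through zeros. Schoenberg \cite{Sch} proved that a $PF_r$ polynomial of degree $n$ has no zeros with $|\arg z|<\pi r/(n+r-1)$. Michelen and Sahasrabudhe \cite{MS} proved that a zero-free sector $|\arg z|<\delta$ gives a Berry--Esseen bound $C/(\delta\sigma)$; see also \cite{LPRS,HST}. Together these give $C(n+r)/(r\sigma)$, which is informative only when $\sigma$ is large compared with $n/r$. Schoenberg's angle is sharp, so the dependence on $n$ cannot be removed by enlarging it.

We work with the coefficients instead. The method of \cite{MM}, which goes back to Karlin and Novikoff \cite{KN} and Whitt \cite{Whi}, counts the crossings of two densities. We count crossings of two planar arrays built from Toeplitz minors. These arrays satisfy a constant $Y$-system. That system, its trigonometric solution, and the uniqueness of its positive solution are known \cite{KNS,HR}. Maximum principles for its continuous counterpart, the Toda system, as in Dai and Li \cite{DL}, suggested our use of comparison. The additional ingredient here is planarity, which restricts how two solutions can cross.

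Informally, the conclusion is that a finite $PF_r$ sequence is nowhere more skewed than a negative binomial law of shape $r-1$. This law accounts for the error terms in all of our results.

The article proceeds as follows. Section \ref{sec:back} develops the comparison principle. Section \ref{sec:newton} proves that every $PF_r$ sequence satisfies $x\prec_{lc}S$, which is the sharp form of Newton's inequalities at order $r$ and places $PF_r$ within the framework of \cite{MM}. It then proves a sharp Lipschitz estimate for the curvature of $\log x$. Section \ref{sec:conc} deduces a third-order majorization and a Bernstein inequality with the true variance. Section \ref{sec:gauss} contains the local limit theorem, and Section \ref{sec:bern} the approximation by Bernoulli sums. Section \ref{sec:cont} treats densities.

\section{Background on Toeplitz Minors}\label{sec:back}

\subsection{The array of minors}

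In this section $r\ge3$ and $x$ is $PF_r$. Put
\[
D_{k,m}=\det(x_{m+j-i})_{1\le i,j\le k},\qquad D_{0,m}=1.
\]
For $k\ge1$ we have $D_{k,0}=x_0^k$, $D_{k,n}=x_n^k$ and $D_{k,-1}=D_{k,n+1}=0$. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:DJ}
D_{k,m}^2=D_{k,m-1}D_{k,m+1}+D_{k-1,m}D_{k+1,m}.
\end{equation}
The next lemma is a finite-order form of the shadow lemma of de Boor and Pinkus \cite{dBP}.

\begin{lemma}\label{lem:pos}
For $0\le k\le h$ and $0\le m\le n$, we have $D_{k,m}>0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that $m\in\{0,\dots,n\}$ is the smallest index with $D_{k,m}=0$, so that $0<m<n$. Fix $l>m+k$. Let $M$ be the submatrix of $(x_{j-i})$ with rows $1,\dots,k+1$ and columns $m+1,\dots,m+k,l$. Let $A_l\ge0$ be the minor with rows $1,\dots,k$ and columns $m+2,\dots,m+k,l$. Since $D_{k,m}=0$, the Desnanot--Jacobi identity for $M$ gives
\[
0\le D_{k-1,m}\det M=-D_{k,m-1}A_l.
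\]
Hence $A_l=0$ for all $l>m+k$. Now restrict all columns to the rows $1,\dots,k$. The columns $m+2,\dots,m+k$ are independent, because $D_{k-1,m}>0$. So every column of index at least $m+2$ lies in their span, which has dimension $k-1$. This contradicts $D_{k,n}>0$.
\end{proof}

For $0\le m\le n$, define $v_{0,m}=0$ and
\begin{equation}\label{eq:v}
v_{k,m}=\frac{D_{k-1,m}D_{k+1,m}}{D_{k,m}^2}
=1-\frac{D_{k,m-1}D_{k,m+1}}{D_{k,m}^2},\qquad 1\le k\le h.
\end{equation}
The first row $v_{1,m}=1-x_{m-1}x_{m+1}/x_m^2$ measures the log-concavity of $x$. We draw $m$ horizontally and $k$ vertically, and call two sites adjacent when they are at distance one.

\begin{definition}
An array $w$ is a solution at the site $(k,m)$ when $0<w_{k,m}<1$, $w_{k,m\pm1}>0$, $w_{k\pm1,m}<1$, and
\begin{equation}\label{eq:Y}
\left(\frac{w_{k,m}}{1-w_{k,m}}\right)^2
=\frac{w_{k,m-1}\,w_{k,m+1}}{(1-w_{k-1,m})(1-w_{k+1,m})}.
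\end{equation}
\end{definition}

The array $v$ is a solution at every site with $0<k<h$ and $0<m<n$. The required inequalities follow from Lemma \ref{lem:pos}. To check \eqref{eq:Y}, use the first expression in \eqref{eq:v} for each factor $v$ and the second for each factor $1-v$. On the boundary of the rectangle, corners excluded, we have
\begin{equation}\label{eq:bdry}
v_{0,m}=0,\qquad v_{h,m}\ge0,\qquad v_{k,0}=v_{k,n}=1.
\end{equation}

\subsection{A comparison principle}

\begin{lemma}\label{lem:comp}
Let $\Omega$ be a finite non-empty set of sites. Suppose that $w$ and $w'$ are solutions at every site of $\Omega$, and that $w>w'$ on $\Omega$. Then $w>w'$ at some site outside $\Omega$ and adjacent to it.
\end{lemma}

\begin{proof}
Put $\alpha=\log(w/w')$ and $\beta=\log((1-w')/(1-w))$. Each has the sign of $w-w'$ wherever it is used below. By \eqref{eq:Y}, on $\Omega$,
\begin{equation}\label{eq:ab}
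2\alpha_{k,m}+2\beta_{k,m}=\alpha_{k,m-1}+\alpha_{k,m+1}+\beta_{k-1,m}+\beta_{k+1,m}.
\end{equation}
Sum this over $\Omega$. If the conclusion fails, the terms on the right that come from outside $\Omega$ are non-positive. For a site of $\Omega$, each of the positive numbers $\alpha$ and $\beta$ occurs at most twice on the right. For a site of $\Omega$ with largest $m$, the number $\alpha$ occurs at most once. So the right side is strictly smaller than the left, a contradiction.
\end{proof}

\subsection{Explicit solutions}

Let $F(s)=s$ or $F(s)=[s]$. In both cases
\[
F(s+k)F(s+h-k)-F(k)F(h-k)=F(s)F(s+h).
\]
Fix $a\in\R$ and write $s=m-a$. The two formulas
\begin{equation}\label{eq:w}
w_{k,m}=\frac{F(k)F(h-k)}{F(s+k)F(s+h-k)},\qquad
1-w_{k,m}=\frac{F(s)F(s+h)}{F(s+k)F(s+h-k)}
\end{equation}
then define the same array. It satisfies \eqref{eq:Y} wherever the terms are defined, since both sides equal the square of $F(k)F(h-k)/(F(s)F(s+h))$. It vanishes on the rows $k=0$ and $k=h$.

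\section{Newton Inequalities of Order $r$}\label{sec:newton}

Recall that $[s]=\sin\frac{\pi s}{n+h}$, so that $[s]=[n+h-s]$.

\begin{theorem}\label{thm:newton}
Let $r\ge2$ and let $x$ be a $PF_r$ sequence on $\{0,\dots,n\}$. Then, for $0<m<n$,
\begin{equation}\label{eq:newton}
x_m^2\ \ge\ \frac{[m+1]\,[n-m+1]}{[m]\,[n-m]}\;x_{m-1}x_{m+1}.
\end{equation}
Equivalently, $x\prec_{lc}S$. The sequence $S$ is $PF_r$ and gives equality for every $m$.
\end{theorem}

For $r=2$ the constant in \eqref{eq:newton} is $1$. Letting $r\to\infty$ recovers Newton's inequalities, that is, ultra log-concavity of order $n$.

\begin{proof}
For the inequality we may assume $r\ge3$. Take $F(s)=[s]$ and $a=0$ in \eqref{eq:w}. Then $w$ is a solution for $0<k<h$ and $0<m<n$, and $w_{k,0}=w_{k,n}=1$. By \eqref{eq:bdry}, $w\le v$ on the boundary. By Lemma \ref{lem:comp}, the set of interior sites where $w>v$ is empty. On the first row this says
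\[
\frac{x_{m-1}x_{m+1}}{x_m^2}\le\frac{[m][m+h]}{[m+1][m+h-1]}
=\frac{[m][n-m]}{[m+1][n-m+1]}=\frac{S_{m-1}S_{m+1}}{S_m^2}.
\]

For completeness we verify that $S$ is $PF_r$, using standard facts from \cite[Chapter I]{Mac}. By the $q$-binomial theorem, $S_m$ is the $m$-th elementary symmetric function of $\xi_j=e^{i\pi(n+1-2j)/(n+h)}$, $1\le j\le n$. By the dual Jacobi--Trudi identity and the Littlewood--Richardson rule, every Toeplitz minor of size at most $r$ is a non-negative combination of the Schur polynomials
\[
s_\nu(\xi)=\prod_{1\le i<j\le n}\frac{[\nu_i-\nu_j+j-i]}{[j-i]},\qquad \nu_1\le r.
\]
All arguments in the numerator lie in $[1,n+h]$, so these are non-negative.
\end{proof}

The majorization and entropy theorems of \cite[Section 2]{MM} now apply with $S$ as reference measure.

\begin{corollary}
Let $X$ be $PF_r$ on $\{0,\dots,n\}$. Let $\P(Z=m)$ be proportional to $S_mq^m$, with $q>0$ chosen so that $\E[Z]=\E[X]$. Then $X\prec_{cx}Z$, and the R\'enyi entropies satisfy $H_\alpha(X)\le H_\alpha(Z)$ for $0<\alpha\le1$.
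\end{corollary}

Since $Z$ is itself $PF_r$, it is the exact maximizer in these problems for given $n$, $r$ and mean.

Inequality \eqref{eq:newton} bounds the curvature of $\log x$ from below. Gaussian behavior requires that this curvature also vary slowly, and the next theorem shows that it does. For $r\ge3$ and $0\le m\le n$, define $\rho_m\ge0$ by
\begin{equation}\label{eq:rho}
\frac{x_{m-1}x_{m+1}}{x_m^2}=\frac{\rho_m(\rho_m+h)}{(\rho_m+1)(\rho_m+h-1)}.
\end{equation}
The right side increases from $0$ to $1$ as a function of $\rho_m$, and the left side is less than $1$ by Lemma \ref{lem:pos}. So $\rho_m$ is well defined, and $\rho_0=\rho_n=0$. For a negative binomial law of shape $h$, the same formula gives $\rho_m=m$.

\begin{theorem}\label{thm:lip}
Let $r\ge3$ and let $x$ be a $PF_r$ sequence on $\{0,\dots,n\}$. Then
\[
|\rho_{m+1}-\rho_m|\le1,\qquad 0\le m<n.
\]
\end{theorem}

The constant is sharp for every $r$ and $m$, since for $x=S$ we have $\rho_m\to m$ as $n\to\infty$.

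\begin{proof}
Reversing a sequence preserves $PF_r$, so it suffices to rule out $\rho_{m+1}>\rho_m+1$. Suppose that this holds. Then $m+1<n$, and we may choose a non-integer $a$ with
\[
\rho_m<m-a<\rho_{m+1}-1.
\]
Define $w$ by \eqref{eq:w} with $F(s)=s$ and this $a$. By \eqref{eq:rho},
\begin{equation}\label{eq:signs}
v_{1,m}>w_{1,m},\qquad v_{1,m+1}<w_{1,m+1}.
\end{equation}
Let $l=\max(0,\lfloor a\rfloor)$, and consider the rectangle with rows $0,\dots,h$ and columns $l,\dots,n$. Both $v$ and $w$ are solutions at its interior sites. On the bottom side $v=w$, on the top side $v\ge w$, and on the right side $v=1>w$. On the left side, $v=1>w$ if $a<0$. If $a>0$, then $-1<l-a<0$, and so $v\le1<w$ there.

Among the interior sites where $v<w$, take the connected component of $(1,m+1)$. By Lemma \ref{lem:comp}, it is adjacent to a boundary site where $v<w$. Hence $a>0$, and there is a lattice path from $(0,m+1)$ to the left side whose intermediate vertices are interior and satisfy $v<w$.

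Since now $l<a<m$, the site $(1,m)$ is interior. Apply the same argument to its component in $\{v>w\}$. We obtain a lattice path from $(0,m)$ to the top or right side whose intermediate vertices are interior and satisfy $v>w$.

The endpoints of the two paths are distinct and alternate around the boundary of the rectangle. The paths must therefore share an interior vertex, which is impossible.
\end{proof}

\begin{remark}
For $r=3$, Theorem \ref{thm:lip} is the cubic Tur\'an inequality
\[
4(x_m^2-x_{m-1}x_{m+1})(x_{m+1}^2-x_mx_{m+2})\ge(x_mx_{m+1}-x_{m-1}x_{m+2})^2,
\]
which is classical for real-rooted polynomials; compare \cite{Ros}. Letting $r\to\infty$ shows that for a real-rooted polynomial with positive coefficients, the function
\[
m\mapsto\frac{x_{m-1}x_{m+1}}{x_m^2-x_{m-1}x_{m+1}}
\]
is $1$-Lipschitz.
\end{remark}

\section{Concentration Inequalities}\label{sec:conc}

Two crossings give a comparison between laws with the same mean. Theorem \ref{thm:lip} gives three crossings, which lets us account for the variance as well. Let $N_\lambda$ be negative binomial with shape $h$ and mean $\lambda$:
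\[
\P(N_\lambda=j)=\binom{j+h-1}{j}(1-q)^hq^j,\qquad q=\frac{\lambda}{\lambda+h}.
\]
Its variance is $\lambda+\lambda^2/h$.

\begin{theorem}\label{thm:3cx}
Let $r\ge3$ and let $X$ be a finitely supported $PF_r$ variable with variance $\sigma^2$. Let $\lambda>0$ satisfy $\E[X]-\lambda\in\Z$ and $\lambda+\lambda^2/h\ge\sigma^2$. Then
\[
\E[\varphi(X-\E[X])]\le\E[\varphi(N_\lambda-\lambda)]
\]
for every $\varphi\in C^2(\R)$ whose second derivative is non-negative and non-decreasing.
\end{theorem}

\begin{proof}
Put $a=\E[X]-\lambda$, and let $z$ be the law of $Z=a+N_\lambda$. Both $x$ and $z$ are positive on $I=\{\max(a,0),\dots,n\}$. At an interior point $m$ of $I$, the second difference of $\log(x/z)$ has the sign of $\rho_m-(m-a)$. This quantity is non-increasing in $m$ by Theorem \ref{thm:lip}. So the increments of $\log(x/z)$ on $I$ are first non-decreasing and then non-increasing.

We claim that $x-z$ cannot have the strict signs $-,+,-,+$ at points $m_1<m_2<m_3<m_4$. If it did, then $m_2,m_3,m_4\in I$. If also $m_1\in I$, the increments would take the signs $+,-,+$ in this order, which is impossible. Otherwise $a\le m_1<0$. Then $\rho_m\le m<m-a$, so $\log(x/z)$ is concave on $I$. This contradicts the signs at $m_2,m_3,m_4$.

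By the claim, there are non-integers $p_1<p_2<p_3$ such that
\[
(z_m-x_m)(m-p_1)(m-p_2)(m-p_3)\ge0\qquad\text{for all }m\in\Z.
\]
Let $\psi=\varphi(\cdot-\E[X])$, and let $Q$ be the polynomial of degree at most two that agrees with $\psi$ at $p_1,p_2,p_3$. The second and third divided differences of $\psi$ are non-negative. Hence the quadratic coefficient $A$ of $Q$ is non-negative, and $(z_m-x_m)(\psi(m)-Q(m))\ge0$ for all $m$. Summing over $m$ gives
\[
\E[\psi(Z)]-\E[\psi(X)]\ge\E[Q(Z)]-\E[Q(X)]=A(\Var(Z)-\sigma^2)\ge0.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:bern}
Let $X$ be as in Theorem \ref{thm:3cx}. Then, for all $t\ge0$,
\[
\P(|X-\E[X]|\ge t)\le2\exp\left(-\frac{t^2}{2\sigma^2+2\left(1+\frac{\sigma}{\sqrt{r-1}}\right)(t+2)}\right).
\]
\end{corollary}

\begin{proof}
Put $V(y)=y+y^2/h$ and $\beta=1+\sigma/\sqrt h$. Let $\lambda_0>0$ solve $V(\lambda_0)=\sigma^2$, and choose $\lambda\in[\lambda_0,\lambda_0+1)$ with $\E[X]-\lambda\in\Z$. Write $W=V(\lambda)$ and $b=V'(\lambda)$. Since $(V')^2=1+4V/h$, we have $b\le V'(\lambda_0)+2/h\le2\beta$, and hence $W\le\sigma^2+2\beta$.

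Apply Theorem \ref{thm:3cx} to increasing exponentials. This gives $\P(X-\E[X]\ge t)\le e^{-J(t)}$, where $J$ is the Cram\'er transform of $N_\lambda-\lambda$. We have $J(0)=J'(0)=0$ and
\[
J''(t)=\frac1{V(\lambda+t)}=\frac1{W+bt+t^2/h}\ge\frac{1}{W(1+bt/(2W))^3}.
\]
Integrating twice gives $J(t)\ge t^2/(2W+bt)$. For the lower tail, apply this to $n-X$.
\end{proof}

\section{Gaussian Approximation}\label{sec:gauss}

Let $\gamma(t)=e^{-t^2/2}/\sqrt{2\pi}$.

\begin{theorem}\label{thm:llt}
Let $X$ be a finitely supported $PF_r$ variable with variance $\sigma^2>0$. Put
\[
\varepsilon=\frac1\sigma+\frac1{\sqrt r},\qquad t_k=\frac{k-\E[X]}{\sigma}.
\]
Then
\begin{equation}\label{eq:tv}
\sum_{k\in\Z}\left|\P(X=k)-\frac{\gamma(t_k)}{\sigma}\right|\le C\varepsilon.
\end{equation}
Moreover, if $\varepsilon\le c$, then whenever $|t_k|\le c/\varepsilon$,
\begin{equation}\label{eq:llt}
\P(X=k)=\frac{\gamma(t_k)}{\sigma}\exp\big(O(\varepsilon(1+|t_k|^3))\big).
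\end{equation}
\end{theorem}

In particular, the Kolmogorov distance from $X$ to the Gaussian with the same mean and variance is at most $C\varepsilon$. Both terms are needed in this bound. The term $1/\sigma$ is forced by the atoms of $X$, and the term $1/\sqrt r$ by the example at the end of Section \ref{sec:bern}.

\begin{proof}
The left side of \eqref{eq:tv} is at most $2+C/\sigma$, so we may assume that $\varepsilon$ is small. Put $Y(\rho)=\rho(\rho+h)/(h-1)$. By \eqref{eq:rho},
\begin{equation}\label{eq:curv}
2\log x_k-\log x_{k-1}-\log x_{k+1}=\log\left(1+\frac1{Y(\rho_k)}\right),\qquad 0<k<n.
\end{equation}
Let $m$ be a mode of $x$, and write $\rho=\rho_m$ and $s=\sqrt{Y(\rho)}$.

\smallskip
\emph{Step 1: the scale $s$ is large.}
Let $L=\lceil s\rceil+2$. Since $Y(\rho)\le\rho(\rho+2)$, we have $L\le\rho+4$. For $k$ in the support with $|k-m|\le L$, Theorem \ref{thm:lip} gives
\[
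Y(\rho_k)\le Y(2\rho+4)\le C(1+s^2).
\]
So \eqref{eq:curv} is at least $c/L^2$ at these points. Summing twice, and using that $m$ is a mode, gives $x_{m\pm L}\le e^{-c}x_m$. This is trivially true if $m\pm L$ is outside the support. By log-concavity, $x_{k+L}\le e^{-c}x_k$ for all $k\ge m$, and similarly on the left. Thus $\P(|X-m|\ge jL)\le2e^{-cj}$ for integers $j\ge0$, and $\sigma\le CL$. As $\sigma$ is large, $1/s\le C\varepsilon$.

Now put $\eta=s/\rho$. The definition of $Y$ gives $\eta^2\le1/(h-1)+2\eta/s$, and hence
\[
\eta\le\frac1{\sqrt{h-1}}+\frac2s\le C\varepsilon.
\]

\emph{Step 2: expansion at the mode.}
By Theorem \ref{thm:lip}, $\rho\le\min(m,n-m)$ and $|\rho_{m+i}-\rho|\le|i|$. For $|i|\le\rho/2$, the quantity \eqref{eq:curv} at $k=m+i$ is therefore
\[
s^{-2}\big(1+O(|i|/\rho+s^{-2})\big).
\]
The two numbers $\log(x_m/x_{m\pm1})$ are non-negative and their sum is $O(s^{-2})$. Summing twice and writing $y=i/s$, we find
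\begin{equation}\label{eq:exp}
\log\frac{x_{m+i}}{x_m}=-\frac{y^2}2+O\big(\varepsilon(1+|y|^3)\big),\qquad |y|\le c_1/\varepsilon,
\end{equation}
for an absolute constant $c_1>0$. We decrease $c_1$ so that the error is at most $1+y^2/4$ on this range.

\smallskip
\emph{Step 3: normalization.}
At lattice points with $4\le|y|\le5$, \eqref{eq:exp} gives $x_{m+i}\le e^{-3}x_m$. By log-concavity, $x_{m+i}\le Cx_me^{-|y|/2}$ for all $i$. Using this outside the range of \eqref{eq:exp}, we obtain
\[
\left|\frac{x_{m+i}}{x_m}-e^{-y^2/2}\right|\le C\varepsilon e^{-|y|/4}\qquad\text{for all }i\in\Z.
\]
Multiply by $1$, $y$, $y^2$ and $y^4$ and sum. The Riemann sums have mesh $1/s\le C\varepsilon$, so
\begin{equation}\label{eq:mom}
\begin{gathered}
x_ms\sqrt{2\pi}=1+O(\varepsilon),\qquad s=\sigma(1+O(\varepsilon)),\\
\E[X]-m=O(\varepsilon\sigma),\qquad \E[(X-m)^4]\le C\sigma^4.
\end{gathered}
\end{equation}
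In particular $y=t_{m+i}+O(\varepsilon(1+|t_{m+i}|))$. Substituting this in the two estimates for $x_{m+i}/x_m$ gives \eqref{eq:llt} and \eqref{eq:tv}.
\end{proof}

\section{Approximation by Bernoulli Sums}\label{sec:bern}

We can now state the main result. Its error is small for all values of the variance.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every $r\ge2$,
\[
\frac{c}{\sqrt r}\ \le\ \sup_X\ \inf_B\ \dtv(X,B)\ \le\ \frac{C}{\sqrt r}.
\]
The supremum is over all finitely supported $PF_r$ variables, and the infimum is over all Bernoulli sums.
\end{theorem}

The proof uses two lemmas. The first produces real-rooted polynomials from a $PF_r$ sequence. These are its Jensen polynomials. When $\sum x_mz^m$ is itself real-rooted the conclusion is classical; see \cite{CC}.

\begin{lemma}\label{lem:jensen}
Let $x$ be a $PF_r$ sequence on $\{0,\dots,n\}$ and let $1\le d\le r-1$. For each $0\le m\le n+d$, the polynomial
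\[
y_m(t)=\sum_{i=0}^d\binom di x_{m-i}(-t)^i
\]
has only real zeros.
\end{lemma}

\begin{proof}
For $t>0$, the numbers $y_0(t),\dots,y_{n+d}(t)$ are the coefficients of $(1-tz)^d\sum_jx_jz^j$. By Descartes' rule they have at least $d$ sign changes, zeros being ignored. They also form the image of a vector of length $d+1$ under the matrix $(x_{m-i})$. This matrix is totally non-negative, since it has $d+1\le r$ columns. Such a matrix does not increase the number of sign changes \cite[Chapter 5]{Kar}. So there are exactly $d$ sign changes.

Fix $m$. Let $A(t)$ and $A'(t)$ count the sign changes in $(y_0,\dots,y_m)$ and in $(y_m,\dots,y_{n+d})$. Both are lower semicontinuous in $t$. Where $y_m(t)\ne0$ we have $A+A'=d$, so $A$ is locally constant there. At a zero $t_0>0$ of $y_m$ we have $A(t_0)+A'(t_0)\ge d-1$. Hence $A(t)\in\{A(t_0),A(t_0)+1\}$ near $t_0$, and $A$ changes by at most one across $t_0$.

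For small $t$, the sign of $y_j(t)$ is $(-1)^{(j-n)_+}$, so $A(t)=(m-n)_+$. For large $t$, it is $(-1)^{\min(j,d)}$, so $A(t)=\min(m,d)$. Thus $y_m$ has at least $\min(m,d)-(m-n)_+$ positive zeros. This number is its degree minus its order of vanishing at $0$.
\end{proof}

The second lemma is a standard saddle point expansion. We include the proof because we need it uniformly in the parameters.

\begin{lemma}\label{lem:edge}
Let $B$ be a Bernoulli sum with mean $\mu$, variance $V\ge C$ and third cumulant $\kappa$. Then $|\kappa|\le V$. If $j\in\Z$ and $u=j-\mu$ satisfies $|u|\le V/2$, then
\[
\log\P(B=j)=-\frac12\log(2\pi V)-\frac{u^2}{2V}
+\kappa\left(\frac{u^3}{6V^3}-\frac{u}{2V^2}\right)+O\left(\frac1V+\frac{u^4}{V^3}\right).
\]
\end{lemma}

\begin{proof}
Let $\Lambda(\theta)=\log\E[e^{\theta(B-\mu)}]$. The inequalities $|\Lambda'''|,|\Lambda''''|\le\Lambda''$ hold for each Bernoulli variable, and hence for $B$. It follows that $\Lambda'(\theta)=u$ has a solution with $|\theta|\le1$, and that $W=\Lambda''(\theta)$ lies between $V/e$ and $eV$. As a function of $u$, $W$ has first derivative $\Lambda'''/\Lambda''$ and second derivative $O(1/V)$. Therefore
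\[
W=V+\frac{\kappa u}{V}+O\left(\frac{u^2}{V}\right).
\]
The Legendre transform $J$ of $\Lambda$ satisfies $J''(u)=1/W$, so
\[
J(u)=\frac{u^2}{2V}-\frac{\kappa u^3}{6V^3}+O\left(\frac{u^4}{V^3}\right),\qquad
\log W=\log V+\frac{\kappa u}{V^2}+O\left(\frac{u^2}{V^2}\right).
\]
We have $\P(B=j)=e^{-J(u)}\P_\theta(B=j)$. Under the tilted law $\P_\theta$, $B$ is a Bernoulli sum with mean $j$ and variance $W$. The characteristic function of $B-j$ then has modulus at most $e^{-W(1-\cos\xi)}$. For $|\xi|\le W^{-1/3}$ it equals
\[
e^{-W\xi^2/2}\left(1-\tfrac{i}{6}\Lambda'''(\theta)\xi^3+O(W\xi^4+W^2\xi^6)\right).
\]
The odd term integrates to zero, so Fourier inversion gives $\P_\theta(B=j)=(2\pi W)^{-1/2}(1+O(1/W))$. Since $u^2/V^2\le1/V+u^4/V^3$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
We may assume that $r$ is large. Put $\delta=r^{-1/2}$ and $d=\lfloor(r-1)/2\rfloor$. Translate $X$ so that $0$ is a mode, and let $\sigma^2$ be its variance. Define
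\[
g_j=\binom{2d}{d+j}\Big/\binom{2d}{d},\qquad \P(B=j)=\frac{x_jg_j}{\sum_ix_ig_i}.
\]
By Lemma \ref{lem:jensen} in degree $2d$, the variable $B$ is a Bernoulli sum. For $|j|\le d$ we have $g_j=\prod_{i=1}^{|j|}\frac{d+1-i}{d+i}$. Consequently, with $D=d+\frac12$,
\begin{equation}\label{eq:g}
1-\frac{j^2}{d}\le g_j\le1\quad(j\in\Z),\qquad
\log g_j=-\frac{j^2}{D}+O\left(\frac{j^4}{d^3}\right)\quad(|j|\le d/2).
\end{equation}
Let $c_0$ be a small absolute constant, fixed in Case 3.

\smallskip
\emph{Case 1: $\sigma^2\le\sqrt r$.}
We have $\E[X^2]\le C(1+\sigma^2)$. For large $\sigma$ this follows from \eqref{eq:mom}. For bounded $\sigma$, Chebyshev's inequality gives $x_0\ge c$, and $x_0\E[X]^2\le\sigma^2$. Since $\P(B=j)\ge x_jg_j$,
\[
\dtv(X,B)\le\sum_jx_j(1-g_j)\le\frac{\E[X^2]}{d}\le C\delta.
\]

\emph{Case 2: $\sigma^2\ge c_0r$.}
Choose a Bernoulli sum $B'$ with the same mean as $X$ and variance $\sigma^2+O(1)$. A translated binomial variable with parameter $\frac12$, plus one further Bernoulli variable, will do. Both $X$ and $B'$ satisfy \eqref{eq:tv} with $\varepsilon\le C\delta$. The two discretized Gaussians differ by $O(\sigma^{-2})$ in $\ell^1$. Hence $\dtv(X,B')\le C\delta$.

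\smallskip
\emph{Case 3: $\sqrt r<\sigma^2<c_0r$.}
Here multiplication by $g$ has lowered the variance, and we restore it by adding fair coins. Let $\mu,V,\kappa$ be the first three cumulants of $B$. The point $0$ is a mode of $B$. A mode of a Bernoulli sum is within distance $1$ of its mean \cite{Dar}, so $|\mu|\le1$. By \eqref{eq:mom} and the first estimate in \eqref{eq:g},
\[
V=\sigma^2\big(1+O(c_0+r^{-1/4})\big).
\]
For $c_0$ small and $r$ large, we thus have $\sigma^2/2\le V\le2\sigma^2\le D/4$.

Define $V_*$ by $1/V_*=1/V-2/D$, so that $0\le V_*-V\le4V^2/D\le V$. Let $N=\lceil2(V_*-V)\rceil$, and set
\[
B'=B+\mathrm{Bin}(2N,\tfrac12)-N,
\]
with independent summands. This Bernoulli sum has mean $\mu$, third cumulant $\kappa$, and variance $V'\in[V_*,V_*+\frac12]$.

Write $u=j-\mu$ and $y=u/\sqrt V$, and consider the window $|y|\le r^{1/8}$. For large $r$, we have $|u|\le V/2$ and $|j|\le d/2$ there. Also $1/V\le2\delta$ and $\sqrt V/r\le\delta$. Since $j^2=u^2+O(1+|u|)$, Lemma \ref{lem:edge} and \eqref{eq:g} give
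\[
\log x_j=K-\frac{u^2}{2V_*}+\kappa\left(\frac{u^3}{6V^3}-\frac{u}{2V^2}\right)+O\big(\delta(1+y^4)\big),
\]
where $K$ does not depend on $j$. By Lemma \ref{lem:edge}, $\log\P(B'=j)$ has the same form, with another constant and with $V'$ in place of both $V_*$ and $V$. The quadratic terms differ by $O(y^2/V)$. Since $|\kappa|\le V$, the terms containing $\kappa$ differ by at most
\[
C\,\frac{|y|+|y|^3}{\sqrt V}\cdot\frac{V'-V}{V}
\le C\,\frac{|y|+|y|^3}{\sqrt V}\left(\frac Vr+\frac1V\right)\le C\delta(1+y^4).
\]
On the window $\delta y^4\le1$. So there is a constant $K'>0$ such that, on the window,
\[
x_j=K'\,\P(B'=j)\big(1+O(\delta(1+y^4))\big).
\]
The fourth moment of $y$ is bounded under both laws. For $X$ this follows from \eqref{eq:mom}, and for $B'$ from $\E[(B'-\mu)^4]\le3V'^2+V'$. By Markov's inequality, both laws give mass $O(\delta)$ to the complement of the window. Summing over the window gives $K'=1+O(\delta)$, and then $\dtv(X,B')\le C\delta$.
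\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
The classes $PF_r$ decrease with $r$, so we may assume that $r$ is large. Write $d_K$ for the Kolmogorov distance and $\Phi$ for the standard Gaussian distribution function. Let $G$ be a Gamma variable of shape $h$ and unit scale. The Edgeworth expansion \cite[Chapter XVI]{Fel} gives
\[
F(t):=\P\big(G\le h+t\sqrt h\big)=\Phi(t)+\frac{(1-t^2)\gamma(t)}{3\sqrt h}+O(1/h).
\]
The second difference of $\Phi^{-1}\circ F$ at the points $-1,0,1$ is therefore $-2/(3\sqrt h)+O(1/h)$. For any Gaussian distribution function it is zero. Hence $G$ is at Kolmogorov distance at least $c/\sqrt h$ from every Gaussian.

Since $\sin(t)/t$ decreases on $(0,\pi)$, we have
\[
S_m=\prod_{j=1}^m\frac{[h+j-1]}{[j]}\le\binom{m+h-1}{m},
\]
with convergence as $n\to\infty$. For $q<1$, the $PF_r$ laws proportional to $S_mq^m$ thus converge to a negative binomial law. Letting $q\to1$, we obtain finitely supported $PF_r$ variables $X_i$ and scalars $c_i>0$ with $d_K(c_iX_i,G)\to0$.

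Suppose that each $X_i$ is within total variation distance $\eta$ of a Bernoulli sum $B_i$, where $\eta$ is smaller than a suitable absolute constant. The largest atom of $B_i$ is at most $\eta+o(1)$. By Chebyshev's inequality, $\Var(B_i)\ge c/\eta^2$ for large $i$. By the Berry--Esseen theorem, $B_i$ is within $C\eta$ of a Gaussian in $d_K$. It follows that $c/\sqrt h\le C\eta$.
\end{proof}

\section{Continuous Setting}\label{sec:cont}

A probability density $f$ is $PF_r$ when $\det(f(s_j-t_i))_{i,j\le k}\ge0$ for all $k\le r$, all $s_1<\dots<s_k$ and all $t_1<\dots<t_k$. For $r\ge2$ such a density is log-concave \cite{Kar}. Since our estimates are uniform in $n$, they pass to this setting.

\begin{theorem}
Let $r\ge3$, and let $X$ have a $PF_r$ density $f$ with support $[0,L]$ and variance $\sigma^2$. Then the following hold.
\begin{enumerate}
\item The function $f(t)/\sin^{r-2}(\pi t/L)$ is log-concave on $(0,L)$.
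\item If $G$ is a Gamma variable of shape $r-1$ and variance $\sigma^2$, then
\[
\E[\varphi(X-\E[X])]\le\E[\varphi(G-\E[G])]
\]
for every $\varphi$ as in Theorem \ref{thm:3cx}.
\item The total variation distance from $X$ to the Gaussian with the same mean and variance is at most $C/\sqrt r$.
\end{enumerate}
\end{theorem}

The function $\sin(\pi t/L)/t$ is log-concave on $(0,L)$. So the first statement shows that $X$ is log-concave of order $r-1$ in the sense of Bobkov \cite{Bob}, which is the class studied in the last section of \cite{MM}.

\begin{proof}
Let $\tau=L/(n+1)$, and let $\P(X_n=m)$ be proportional to $f((m+\frac12)\tau)$. This is a $PF_r$ sequence on $\{0,\dots,n\}$. The density $f$ is bounded and continuous on $(0,L)$, so $\tau X_n\to X$ in law and in all moments.

The sequence $S_m$ is proportional to $\prod_{j=1}^{r-2}[m+j]$, which tends to $\sin^{r-2}(\pi t/L)$ when $m\tau\to t$. The first statement follows from Theorem \ref{thm:newton}.

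For the second, we may replace $\varphi$ on $[L,\infty)$ by its second-order Taylor polynomial at $L$. This leaves the left side unchanged and does not increase the right side. So we may assume that $\varphi$ has at most quadratic growth. Apply Theorem \ref{thm:3cx} to $X_n$ and $\varphi(\tau\,\cdot)$, with the smallest admissible $\lambda$. Then $\tau(N_\lambda-\lambda)\to G-\E[G]$ in law and in second moment, and the inequality passes to the limit.

Finally, the left side of \eqref{eq:tv} for $X_n$ converges to the $L^1$ distance between $f$ and the Gaussian density, while $\Var(X_n)\to\infty$. This gives the third statement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW} M. Aissen, I. J. Schoenberg and A. M. Whitney. On the generating functions of totally positive sequences I. \emph{J. Analyse Math.} 2 (1952), 93--103.

\bibitem{Bob} S. G. Bobkov. Gaussian concentration for a class of spherically invariant measures. \emph{J. Math. Sci.} 167 (2010), 326--339.

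\bibitem{dBP} C. de Boor and A. Pinkus. The approximation of a totally positive band matrix by a strictly banded totally positive one. \emph{Linear Algebra Appl.} 42 (1982), 81--98.

\bibitem{Bre} F. Brenti. \emph{Unimodal, log-concave and P\'olya frequency sequences in combinatorics}. Mem. Amer. Math. Soc. 81, no. 413, 1989.

\bibitem{CC} T. Craven and G. Csordas. Jensen polynomials and the Tur\'an and Laguerre inequalities. \emph{Pacific J. Math.} 136 (1989), 241--260.

\bibitem{DL} S. Dai and Q. Li. On cyclic Higgs bundles. \emph{Math. Ann.} 376 (2020), 1225--1260.

\bibitem{Dar} J. N. Darroch. On the distribution of the number of successes in independent trials. \emph{Ann. Math. Statist.} 35 (1964), 1317--1321.

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, second edition. Wiley, 1971.

\bibitem{Har} L. H. Harper. Stirling behavior is asymptotically normal. \emph{Ann. Math. Statist.} 38 (1967), 410--414.

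\bibitem{HST} N. Heerten, H. Sambale and C. Th\"ale. Probabilistic limit theorems induced by the zeros of polynomials. arXiv:2207.08469.

\bibitem{HR} L. Hilfiker and I. Runkel. Existence and uniqueness of solutions to Y-systems and TBA equations. arXiv:1708.00001.

\bibitem{Kar} S. Karlin. \emph{Total Positivity}, Vol. I. Stanford University Press, 1968.

\bibitem{KN} S. Karlin and A. Novikoff. Generalized convex inequalities. \emph{Pacific J. Math.} 13 (1963), 1251--1279.

\bibitem{KNS} A. Kuniba, T. Nakanishi and J. Suzuki. T-systems and Y-systems in integrable systems. \emph{J. Phys. A} 44 (2011), 103001.

\bibitem{LPRS} J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer. Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. arXiv:1408.4153.

\bibitem{Mac} I. G. Macdonald. \emph{Symmetric Functions and Hall Polynomials}, second edition. Oxford University Press, 1995.

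\bibitem{MM} A. Marsiglietti and J. Melbourne. Concentration inequalities for log-concave sequences. arXiv:2205.08293.

\bibitem{MS} M. Michelen and J. Sahasrabudhe. Central limit theorems and the geometry of polynomials. arXiv:1908.09020.

\bibitem{Pit} J. Pitman. Probabilistic bounds on the coefficients of polynomials with only real zeros. \emph{J. Combin. Theory Ser. A} 77 (1997), 279--303.

\bibitem{Ros} S. Rosset. Normalized symmetric functions, Newton's inequalities, and a new set of stronger inequalities. \emph{Amer. Math. Monthly} 96 (1989), 815--819.

\bibitem{Sch} I. J. Schoenberg. On the zeros of the generating functions of multiply positive sequences and functions. \emph{Ann. of Math.} 62 (1955), 447--471.

\bibitem{Whi} W. Whitt. Uniform conditional variability ordering of probability distributions. \emph{J. Appl. Probab.} 22 (1985), 619--633.

\end{thebibliography}

\end{document}
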